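# A short proof of the spreading laws for the radial nonlocal Fisher–KPP free boundary problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Du and Ni determined the spreading speed of the radial Fisher–KPP equation with nonlocal diffusion and a free boundary in $\mathbb R^N$. They also found a logarithmic shift for compactly supported kernels and the rate of acceleration for power-law kernels. We prove all three results, under the same or weaker hypotheses, using one formula for the boundary flux and three explicit barriers. The only result we quote is the existence of the one-dimensional semi-wave, which is needed to define the speed.

## 1. The problem and the result

Let $N\ge2$ and $d,\mu>0$. As in [1], we assume:

**(J)** $J:\mathbb R^N\to[0,\infty)$ is radial, continuous and bounded, with $J(0)>0$ and $\int J=1$.

**(f)** $f\in C^1([0,\infty))$, $f(0)=f(1)=0$, $f'(0)>0>f'(1)$, $f>0$ on $(0,1)$, $f<0$ on $(1,\infty)$, and $f(s)/s$ is nonincreasing.

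We have normalised the positive zero $u^*$ of $f$ to be $1$. This replaces $\mu$ by $\mu u^*$ and changes neither the free boundary nor the speed.

For a radial function $v\ge0$ that vanishes outside the open ball $B_R$, put
$$
F_R[v]=\frac{\mu}{|\partial B_R|}\int_{B_R}\int_{\mathbb R^N\setminus B_R}J(x-y)v(x)\,dy\,dx .
$$
The free boundary problem is
$$
\begin{cases}
Pu:=u_t-d(J*u-u)-f(u)=0, & |x|<h(t),\\
u=0, & |x|\ge h(t),\\
h'(t)=F_{h(t)}[u(t,\cdot)].
\end{cases}\tag{1}
$$
Here $u\ge0$ is continuous and radial in $x$, and $h>0$ is $C^1$. As in the theorems of [1] that we reprove, we consider a global solution for which **spreading happens**: $h(t)\to\infty$ and $u(t,\cdot)\to1$ locally uniformly.

### The speed

Write $z=(z_1,z')\in\mathbb R\times\mathbb R^{N-1}$ and $J_*(l)=\int J(l,z')\,dz'$. This kernel is even, has mass one, and satisfies $J_*(0)>0$. It is also bounded and continuous. Indeed, polar coordinates and the substitution $r^2=l^2+|z'|^2$ bound the contribution of $|z'|>A$ by $CA^{-1}\int_0^\infty J(re_1)r^{N-1}dr$, uniformly in $l$.

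By radial symmetry, $J_*$ has a finite first moment exactly when
$$
\int J(z)|z|\,dz<\infty. \tag{J1}
$$

**Semi-wave theorem** (Du, Li and Zhou [4, Theorem 1.2]). *Let $J_*\ge0$ be an even, bounded, continuous kernel on $\mathbb R$ with mass one, finite first moment and $J_*(0)>0$. Assume (f). Then there is a unique pair $c>0$, $\phi\in C^1((-\infty,0])$, with $\phi$ nonincreasing, such that*
$$
d(J_**\phi-\phi)+c\phi'+f(\phi)=0\ \text{ on }(-\infty,0),\qquad \phi(-\infty)=1,\quad\phi(0)=0, \tag{2}
$$
$$
c=\mu\int_{-\infty}^0\int_0^\infty J_*(\xi-y)\phi(\xi)\,dy\,d\xi. \tag{3}
$$
*Here $\phi$ is extended by zero to $(0,\infty)$. Moreover, $\phi$ is strictly decreasing on $(-\infty,0]$.*

The number $c$ is the speed called $c_0$ in [1].

### Previously known results

Write $a\asymp b$ if $a/b$ lies between two positive constants for all large values of the variable. Du and Ni [1, Theorems 1.5–1.7] proved the following.

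* **(A) Spreading speed.** If (J1) holds, then $h(t)/t\to c$. Otherwise $h(t)/t\to\infty$.
* **(B) Logarithmic shift.** If $J$ has compact support and $f\in C^2$, then $ct-h(t)\asymp\ln t$.
* **(C) Rate of acceleration.** Let $J(z)\asymp|z|^{-\beta}$. Then $h(t)\asymp t^{1/(\beta-N)}$ if $N<\beta<N+1$, and $h(t)\asymp t\ln t$ if $\beta=N+1$.

Their work was published in two parts [2, 3]. The second also finds the order of $ct-h(t)$ for power-law kernels with $\beta>N+1$; this order is $\ln t$ when $\beta>N+2$. I describe [3] from memory, and comparisons of proofs below refer to [1].

The one-dimensional theory is in [4, 5, 6]. The recent exposition [7] and the fractional analogue [8] are also one-dimensional. For $N\ge2$, I know of no proof of (A)–(C) other than that of Du and Ni.

### The theorem

For $R>0$ define
$$
m(R)=\int_{|z|\le R}J(z)|z|\,dz,\qquad M(R)=\int J(z)\min\{|z|,R\}\,dz,
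$$
and, when (J1) holds,
$$
\omega(R)=\int J(z)\min\{|z|,|z|^2/R\}\,dz .
$$

**Theorem.** *Assume (J) and (f), and suppose that spreading happens. There are constants $\kappa,C>0$ such that the following hold for all large $t$.*

*(i) If (J1) holds, then*
$$
\kappa\ln t\le ct-h(t)\le C\int_0^t\omega(s)\,ds .
$$

*(ii) If (J1) fails, then*
$$
\int_1^{h(t)}\frac{dR}{m(R)}\ge\kappa t\qquad\text{and}\qquad\int_1^{h(t)}\frac{dR}{M(R)}\le Ct .
$$

**Deduction of (A).** Under (J1), dominated convergence gives $\omega(s)\to0$, so $h(t)/t\to c$. If (J1) fails, then $m(R)\to\infty$. The first integral in (ii) is then $o(h(t))$, so $h(t)/t\to\infty$.

**Deduction of (B).** If $\int J(z)|z|^2dz<\infty$, then $\omega(s)\le C\min\{1,1/s\}$, so $ct-h(t)\asymp\ln t$.

**Deduction of (C).** For $N<\beta<N+1$ we have $m\asymp M\asymp R^{N+1-\beta}$, so $h^{\beta-N}\asymp t$. For $\beta=N+1$ we have $m\asymp M\asymp\ln R$, so $h/\ln h\asymp t$, and hence $h\asymp t\ln t$.

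### What is new

The main contribution is the proof. The argument in [1] passes to the radial kernel $\tilde J(|x|,\rho)=\int_{\partial B_\rho}J(x-y)\,dS_y$ and compares it with $J_*$, often treating $N=2$ and $N\ge3$ separately. It also needs approximating kernels from above and below, convergence of their semi-waves, auxiliary free boundary problems, exponential decay of $1-\phi$, and a preliminary rate for $u\to1$.

None of these steps is needed here. We write the flux as an integral over jumps through a single boundary point (Lemma 2). The whole difference between the ball and the half-space, in both the equation and the flux, then comes from the elementary quantity $|re_1+z|-r-z_1$.

The proof also gives more than (A)–(C):

* (B) holds for every kernel with finite second moment, and for $f\in C^1$.
* The lag $ct-h(t)$ is at least logarithmic for every kernel satisfying (J1).
* Part (ii) applies beyond power laws. For example, $J\asymp|z|^{-N-1}/\ln|z|$ gives $h\asymp t\ln\ln t$.

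We do not recover the two-sided lag estimates of [3] for $N+1<\beta\le N+2$, which are not among the results of [1].

Barriers made by changing the amplitude and position of a wave go back to Fife and McLeod [9], and are used in [1, 4, 6]. Trapezoidal barriers appear in [1]. Lemma 1 is a version of the comparison principle of [5]. The change of variables in Lemma 2 is classical in integral geometry.

## 2. Comparison and the flux formula

Consider pairs $(v,H)$ in which $H>0$ is $C^1$ on $[0,\infty)$ and $v\ge0$ is continuous, radial, locally Lipschitz in $t$ for each $x$, and zero for $|x|\ge H(t)$.

Such a pair is a *supersolution* if both of the following hold:

* for each $x$, we have $Pv\ge0$ for almost every $t$ with $|x|<H(t)$;
* $H'\ge F_H[v]$ for every $t$.

It is *strict* if $H'>F_H[v]$ for every $t$. Subsolutions are defined by reversing these inequalities. Every forward time shift of $(u,h)$ is both a subsolution and a supersolution.

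**Lemma 1.** *Let $(v_1,H_1)$ be a subsolution and $(v_2,H_2)$ a supersolution, one of them strict. If $H_1<H_2$ and $v_1\le v_2$ at $t=0$, then the same holds for all $t>0$.*

*Proof.* Suppose that $H_1\le H_2$ on $[0,T]$. Put $w=(v_1-v_2)_+$ and $W(t)=\max_xw(t,x)$. Where $w>0$ we have $|x|<H_1\le H_2$, so both differential inequalities apply. Since $f$ is locally Lipschitz, for each $x$ we get $w_t\le CW$ almost everywhere in $[0,T]$. Thus $W(t)\le C\int_0^tW$, and Gronwall's lemma gives $v_1\le v_2$ on $[0,T]$.

If $T$ were the first time with $H_1=H_2$, we would have $H_1'(T)\ge H_2'(T)$. But at that time
$$
H_1'\le F_{H_1}[v_1]\le F_{H_2}[v_2]\le H_2',
$$
with one inequality strict. This is a contradiction. ∎

The first paragraph of the proof also compares $u$ with the solution of $y'=f(y)$, $y(0)=\max\{1,\sup u(0,\cdot)\}$. Therefore
$$
u\text{ is bounded},\qquad\limsup_{t\to\infty}\,\sup_xu(t,x)\le1. \tag{4}
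$$

**Lemma 2.** *If $v\ge0$ is continuous, radial and zero outside $B_R$, then*
$$
F_R[v]=\mu\int_{z_1<0}J(z)|z_1|\int_0^1v(Re_1+sz)\,ds\,dz. \tag{5}
$$

*Proof.* Put $y=x-z$ in the definition of $F_R$, and fix $z\ne0$. A point $x\in B_R$ satisfies $x-z\notin B_R$ exactly when
$$
x=p+sz,\qquad p\in\partial B_R,\quad p\cdot z<0,\quad 0<s\le1 .
$$
Here $p$ is the unique point at which the segment from $x$ to $x-z$ leaves the ball. In these coordinates $dx=R^{-1}|p\cdot z|\,dS_p\,ds$. Since $v=0$ outside $B_R$, Tonelli's theorem gives
$$
F_R[v]=\frac{\mu}{|\partial B_R|}\int_{\partial B_R}\left[\int_{p\cdot z<0}J(z)\frac{|p\cdot z|}{R}\int_0^1v(p+sz)\,ds\,dz\right]dS_p .
$$
By rotation invariance, the bracket does not depend on $p$. Take $p=Re_1$. ∎

## 3. Finite speed: proof of (i)

Assume (J1). Substituting $l=\xi-y$ in (3) gives $c=\mu\int_{-\infty}^0J_*(l)\int_l^0\phi(\xi)\,d\xi\,dl$. This is the planar version of (5):
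$$
c=\mu\int_{z_1<0}J(z)|z_1|\int_0^1\phi(sz_1)\,ds\,dz. \tag{6}
$$
Since $\phi$ decreases from $1$ to $0$, we also have
$$
\int_{\mathbb R}|\phi(y)-\phi(y+l)|\,dy=|l|\qquad(l\in\mathbb R). \tag{7}
$$
The function $\omega$ is positive, $C^1$ and nonincreasing, while $R\omega(R)$ is nondecreasing. Hence $0\le-\omega'(R)\le\omega(R)/R$, and $\omega(R)\ge\omega(1)/R$ for $R\ge1$.

### 3.1. The planar profile

**Lemma 3.** *The derivative $\phi'$ is bounded and strictly negative on $(-\infty,0]$. Moreover, $1-\phi(-R)\le C/R$ for all $R>0$.*

*Proof.* Equation (2) shows that $\phi'$ is bounded and that $c\phi'(0^-)=-d(J_**\phi)(0)<0$. In particular $\phi$ is Lipschitz on $\mathbb R$, so $J_**\phi$ is $C^1$. We may therefore differentiate (2) on $(-\infty,0)$:
$$
c\phi''+(f'(\phi)-d)\phi'+d\,J_**\phi'=0 .
$$
A zero $\xi<0$ of $\phi'$ would be a maximum of $\phi'$. Then $\phi''(\xi)=0$, and so $(J_**\phi')(\xi)=0$. This is impossible, because $J_*>0$ near $0$ and $\phi$ is strictly decreasing.

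Integrating (2) and using (7) gives
$$
\int_{-\infty}^0f(\phi)\le c+d\int J_*(l)|l|\,dl<\infty .
$$
Since $f'(1)<0$, it follows that $1-\phi$ is integrable on $(-\infty,0)$. By monotonicity, $R(1-\phi(-R))\le\int_{-\infty}^0(1-\phi)$. ∎

Put $G(q,s)=qf(s)-f(qs)$ for $q>0$, $s\ge0$. By (f), $G\ge0$ when $q\ge1$ and $G\le0$ when $q\le1$. Also $G(1,s)=0$, and $\partial_qG$ is continuous with $\partial_qG(1,1)=-f'(1)>0$. We can therefore fix $\gamma>0$, $\varepsilon\in(0,\frac12]$ and $L\ge1$ such that
$$
|G(q,\phi(\xi))|\ge2\gamma|q-1|\qquad\text{if }|q-1|\le\varepsilon\text{ and }\xi\le-L. \tag{8}
$$
Set $\Lambda=\sup|\phi'|$ and $\lambda=\min_{[-L-1,0]}|\phi'|>0$.

### 3.2. The cost of curvature

Let $\Phi_R(x)=\phi(|x|-R)$. For $|x|\le R$, define
$$
E_R(x)=d\big[(J_**\phi)(|x|-R)-(J*\Phi_R)(x)\big].
$$

**Lemma 4.** *There are $\kappa_0,C_0>0$ such that, for all $R\ge L$,*
$$
\begin{aligned}
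&0\le E_R(x)\le C_0\,\omega(R)&&\text{for }|x|\le R,\\
&E_R(x)\ge\kappa_0/R&&\text{for }R-L\le|x|\le R,\\
&\kappa_0/R\le c-F_R[\Phi_R]\le C_0\,\omega(R).
\end{aligned}
$$

*Proof.* By symmetry, take $x=re_1$ with $0\le r\le R$. Put $\xi=r-R$ and $\delta=|re_1+z|-r-z_1$. Then, for $z\neq0$,
$$
\frac{|z'|^2}{2(r+|z|)}\le\delta\le\min\Big\{2|z|,\frac{|z|^2}{2r}\Big\}. \tag{9}
$$
The lower bound follows from $\delta\cdot(|re_1+z|+r+z_1)=|z'|^2$. The upper bounds follow from the triangle inequality and from $2r|re_1+z|\le r^2+|re_1+z|^2$.

Define
$$
D(r,z)=\phi(\xi+z_1)-\Phi_R(re_1+z)=\phi(\xi+z_1)-\phi(\xi+z_1+\delta)\in[0,1].
$$
The definition of $J_*$, together with (5) and (6), gives
$$
E_R(x)=d\int J(z)D(r,z)\,dz,\qquad c-F_R[\Phi_R]=\mu\int_{z_1<0}J(z)|z_1|\int_0^1D(R,sz)\,ds\,dz. \tag{10}
$$

*Upper bound for $E_R$.* If $r\ge R/2$, then $D\le\Lambda\delta\le2\Lambda\min\{|z|,|z|^2/R\}$, so $E_R\le2d\Lambda\,\omega(R)$.

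If $r<R/2$, then $D\le1-\phi(-R/4)\le C/R$ for $|z|\le R/4$, and $D\le1\le4|z|/R$ for all other $z$. By (J1), $E_R\le C'/R\le C''\omega(R)$.

*Upper bound for $c-F_R[\Phi_R]$.* Put $\tau=|z|^2/(2R)$. For $z_1<0$, (9) and (7) give
$$
|z_1|\int_0^1D(R,sz)\,ds\le\int_{z_1}^0[\phi(y)-\phi(y+\tau)]\,dy\le\min\{|z|,\tau\}.
$$
Hence $c-F_R[\Phi_R]\le\mu\,\omega(R)$.

*Both lower bounds.* Let $-L\le\xi\le0$, $|z|\le1$ and $z_1<0$. Then $[\xi+z_1,\xi]\subset[-L-1,0]$, and (9) gives $\delta\ge|z'|^2/(4R)$. Therefore
$$
D(r,z)\ge\lambda\min\{\delta,|z_1|\}\ge\frac{\lambda|z_1||z'|^2}{4R}.
$$
Insert this into both integrals in (10), restricted to $|z|\le1$, $z_1<0$. Each is then at least a positive constant times $1/R$, because $J>0$ near $0$ and $N\ge2$. ∎

Both barriers will have the form $v(t,x)=q(t)\Phi_{H(t)}(x)$. For $|x|<H$, equation (2) gives the identity
$$
Pv=q'\phi+q(H'-c)|\phi'|+qE_H+G(q,\phi), \tag{11}
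$$
where $\phi$ and $\phi'$ are evaluated at $\xi=|x|-H$. Also $F_H[v]=qF_H[\Phi_H]$.

### 3.3. The lower barrier

Let $K=C_0/\gamma$ and $A>\max\{4C_0/\lambda,\ cK+C_0\}$. Choose $R\ge\max\{L,c/\gamma\}$ so large that $K\omega(R)\le\varepsilon$ and $A\omega(R)\le c/2$. Define
$$
H'=c-A\omega(H),\quad H(0)=R,\qquad q=1-K\omega(H).
$$
Then $c/2\le H'\le c$ and $1-\varepsilon\le q<1$. Writing $\omega=\omega(H)$, we have $0\le q'\le Kc\,\omega/H\le C_0\omega$. By (11) and Lemma 4,
$$
Pv\le2C_0\omega-\tfrac12A\omega|\phi'|-|G(q,\phi)| .
$$
If $\xi\le-L$, then $|G|\ge2\gamma K\omega=2C_0\omega$ by (8). If $-L\le\xi<0$, then $\frac12A|\phi'|\ge2C_0$. In both cases $Pv\le0$. Moreover,
$$
F_H[v]\ge qc-C_0\omega=c-(cK+C_0)\omega>H'.
$$
Thus $(v,H)$ is a strict subsolution.

Since $q(0)<1$ and spreading happens, there is a time $T$ with $h(T)>R$ and $u(T,\cdot)\ge v(0,\cdot)$. Lemma 1 gives
$$
h(t+T)>H(t)\ge ct-A\int_0^t\omega(cs/2)\,ds .
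$$
As $\omega(cs/2)\le\max\{1,2/c\}\,\omega(s)$, this proves the right-hand inequality in (i).

### 3.4. The upper barrier

By (4), choose $T$ with $u(T,\cdot)\le1+\varepsilon/4$. Then choose $R>\max\{L,h(T)\}$ such that
$$
(1+\varepsilon/2)\,\phi(h(T)-R)\ge1+\varepsilon/4 .
$$
Now let $K=2\Lambda/\gamma$ and $A>\max\{c,\gamma/\lambda\}$. For $0<b\le\min\{c,\varepsilon/(2K)\}$, define
$$
\alpha=\frac\varepsilon2e^{-\gamma t},\qquad\eta=\frac b{1+\gamma t},\qquad q=1+\alpha+K\eta,\qquad H'=c+A\alpha-\eta,\quad H(0)=R .
$$
Then $1<q\le1+\varepsilon$ and $v(0,\cdot)\ge u(T,\cdot)$. We also have $R\le H\le R+(c+A)t$, and these bounds do not depend on $b$. We can therefore fix $b$ so small that
$$
(4\Lambda+cK+1)\,\eta\le\kappa_0/H\qquad\text{for all }t\ge0. \tag{12}
$$

Since $q'\ge-\gamma(q-1)=-\gamma\alpha-2\Lambda\eta$ and $1<q<2$, identity (11) gives
$$
Pv\ge-\gamma\alpha-4\Lambda\eta+A\alpha|\phi'|+E_H+G(q,\phi).
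$$
The last three terms are nonnegative. If $\xi\le-L$, then $G\ge2\gamma\alpha+4\Lambda\eta$ by (8). If $-L\le\xi<0$, then $A|\phi'|\ge\gamma$ and $E_H\ge\kappa_0/H\ge4\Lambda\eta$. In both cases $Pv\ge0$. By Lemma 4 and (12),
$$
F_H[v]\le qc-\kappa_0/H\le c+c\alpha-\eta<H'.
$$
Thus $(v,H)$ is a strict supersolution. Lemma 1 gives
$$
h(t+T)<H(t)\le ct+R+\frac{A\varepsilon}{2\gamma}-\frac b\gamma\ln(1+\gamma t).
$$
This proves the left-hand inequality in (i). ∎

## 4. Acceleration: proof of (ii)

Assume that (J1) fails, so that $m(R)\to\infty$.

### 4.1. The upper bound

We have $u(t,he_1+sz)=0$ whenever $s|z|\ge2h$. So (4) and (5) give
$$
h'\le\mu\|u\|_\infty\int J(z)\min\{|z|,2h\}\,dz\le2\mu\|u\|_\infty M(h).
$$
Dividing by $M(h)$ and integrating proves the second inequality in (ii).

### 4.2. The lower bound

Put $a=2f(1/2)>0$, so that $f(s)\ge as$ on $[0,1/2]$. Fix $K\ge1$ with $d\int_{|z|>K}J\le a$. For $K\le\ell\le\rho$, consider the trapezoid
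$$
v(x)=\frac12\min\Big\{1,\frac{(2\rho-|x|)_+}{\ell}\Big\}.
$$
Jumps shorter than $\ell$ will raise this profile, and longer jumps will move its boundary.

The cone $\Gamma=\{z:z_1\le-\frac34|z|\}$ carries a fixed fraction $\theta=\theta(N)\in(0,1)$ of the integral of any integrable radial function. We claim that
$$
v(re_1+z)\ge\frac12\min\Big\{1,\frac{|z|}{2\ell}\Big\}\qquad\text{if }0\le r\le2\rho,\ z\in\Gamma,\ |z|\le\rho. \tag{13}
$$
It suffices to show $|re_1+z|\le2\rho-|z|/2$. By convexity in $r$, we need only check the endpoints. The case $r=0$ is clear, and
$$
|2\rho e_1+z|^2\le4\rho^2-3\rho|z|+|z|^2\le(2\rho-|z|/2)^2 .
$$

*The equation.* Let $x=re_1$ with $0\le r<2\rho$, and estimate $(J*v)(x)=\int J(z)v(x+z)\,dz$. For $|z|\le K$, use $v(x+z)\ge v(x)-K/(2\ell)$. For $z\in\Gamma$ with $K<|z|\le\ell$, use (13). Discard all other $z$. This gives
$$
J*v\ge\Big(1-\frac ad\Big)v-\frac K{2\ell}+\frac{\theta\,(m(\ell)-m(K))}{4\ell}.
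$$
Since $m(K)\le K$ and $f(v)\ge av$, we obtain
$$
d(J*v-v)+f(v)\ge\frac{d\,(\theta m(\ell)-3K)}{4\ell}\qquad\text{in }B_{2\rho}. \tag{14}
$$

*The flux.* In (5), keep only those $z\in\Gamma$ with $\ell<|z|\le\rho$. For these, $|z_1|\ge\frac34|z|$, and (13) gives $v(2\rho e_1+sz)\ge s/4$. Hence
$$
F_{2\rho}[v]\ge\frac{3\mu\theta}{32}\big(m(\rho)-m(\ell)\big). \tag{15}
$$

*The choice of $\ell$.* We balance (14) and (15) by making $m(\ell)$ about half of $m(\rho)$. The function $n(R)=m(R)-1/R$ is $C^1$, has positive derivative, and maps $(0,\infty)$ onto $\mathbb R$. So
$$
\ell(\rho)=n^{-1}\big(n(\rho)/2\big)
$$
is increasing and $C^1$. As $\rho\to\infty$, we have $\ell\to\infty$ and $m(\ell)=\frac12m(\rho)+o(1)$, and eventually $\ell<\rho$.

Because $m(\rho)\to\infty$, (14) and (15) provide $\sigma>0$ and $R_0\ge1$ such that, for all $\rho\ge R_0$ and $\ell=\ell(\rho)$,
$$
d(J*v-v)+f(v)\ge\frac{\sigma m(\rho)}{\ell}\ \text{ in }B_{2\rho},\qquad F_{2\rho}[v]>2\sigma m(\rho). \tag{16}
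$$

*The barrier.* Let $\rho(t)$ solve $\rho'=\sigma m(\rho)$ with $\rho(0)=R_0$. It exists for all time, since $m(\rho)\le\rho$. Let $v(t,\cdot)$ be the trapezoid with parameters $\rho(t)$ and $\ell(\rho(t))$. Increasing $\ell$ only lowers $v$, so for each $x$ and almost every $t$,
$$
v_t\le\rho'/\ell=\sigma m(\rho)/\ell .
$$
By (16), $(v,2\rho)$ is a strict subsolution.

Since $v\le1/2$ and spreading happens, there is a time $T$ with $h(T)>2R_0$ and $u(T,\cdot)\ge v(0,\cdot)$. Lemma 1 gives $h(t+T)>2\rho(t)$. Therefore
$$
\int_1^{h(t+T)}\frac{dR}{m(R)}\ge\int_{R_0}^{\rho(t)}\frac{dR}{m(R)}=\sigma t .
$$
This proves the first inequality in (ii) and completes the proof of the Theorem. ∎
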